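# On the existence of Brownian flows on non-compact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when the Brownian motion of a complete Riemannian manifold is the one-point motion of some continuous stochastic flow. Non-explosion and the $C_0$ property are not enough. In dimension at least two, every complete metric on a non-compact manifold has arbitrarily $C^0$-small smooth perturbations for which no Brownian system is strongly complete, or even strongly 1-complete. On the other hand, a Brownian flow of diffeomorphisms exists if, at distance $r$ from a fixed point, the Ricci curvature is at least $-\rho(r)^{-2}$ and the injectivity radius is at least $\rho(r)$, where $\int^\infty\rho=\infty$. This integral test is sharp among manifolds whose Brownian motion does not explode.

## 1. Introduction

### I. Background

Let $M$ be a connected Riemannian manifold of dimension $n$. A stochastic differential equation with smooth coefficients,
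$$dx_t=\sum_j X_j(x_t)\circ dB^j_t+A(x_t)\,dt,\tag{1.1}$$
is a *Brownian system* if its generator is $\frac12\Delta$. It is *strongly complete* if its solutions have a version that is defined for all time and is jointly continuous in time and the initial point. It is *strongly 1-complete* if this holds when the initial point runs along any smooth arc.

Li's thesis [L1] obtains these properties from moments of the derivative flow. In particular, on a complete manifold a Brownian system is strongly complete if $\nabla X$ is bounded and the Ricci curvature is bounded below. Some growth is allowed in [L2], and further criteria for given equations are in [LY]. In the other direction, Elworthy [E1] and Li and Scheutzow [LS] found equations that do not explode and yet are not strongly complete. The example in [LS] has bounded smooth coefficients on $\mathbb R^2$.

All these results concern a given equation. But a manifold has many Brownian systems, and they can behave differently. Elworthy's example is $dx_t=dB_t$ on $\mathbb R^2\setminus\{0\}$. The same Brownian motion is produced by
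$$dr=dB^1+\frac{dt}{2r},\qquad d\theta=\frac{dB^2}{r},$$
and this system is strongly complete, because the radial solutions keep their order.

So there is a question about the metric alone. Any continuous flow requires non-explosion. A flow of diffeomorphisms also requires the $C_0$ property, that the heat semigroup preserves the continuous functions vanishing at infinity [E3].

> *Does every complete manifold with these two properties carry some strongly complete Brownian system? If not, what geometric bounds guarantee one?*

This is not considered in [L1], and I know of no earlier answer.

### II. Main results

Our obstruction applies to something much weaker than a flow.

**Definition 1.1.** A *Brownian family* along an arc $c:[0,1]\to M$ is a random continuous map $(t,s)\mapsto F_t(s)$ from $[0,\infty)\times[0,1]$ to $M$ such that each $F_\cdot(s)$ is a Brownian motion from $c(s)$, all with respect to one filtration.

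A strongly 1-complete Brownian system gives a Brownian family along every smooth arc. So does any continuous flow with independent increments whose one-point motion is Brownian, including those driven by infinitely many noises.

**Theorem 1.2.** *Let $(M,g_0)$ be complete, connected and non-compact, with $n\ge2$. Let $\vartheta:M\to(0,\frac12]$ be continuous. There are a smooth metric $g$ with*
$$(1-\vartheta)g_0\le g\le(1+\vartheta)g_0$$
*and a smooth arc along which $(M,g)$ has no Brownian family. In particular no Brownian system of $g$ is strongly 1-complete.*

**Corollary 1.3.** *Every connected non-compact manifold of dimension at least two has a complete metric whose Brownian motion does not explode and has the $C_0$ property, but which has no strongly 1-complete Brownian system.*

Thus no condition that survives small bi-Lipschitz changes of metric can guarantee a flow on such a manifold. Two-sided Gaussian heat kernel bounds, for example, do not.

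For the positive result, fix $o\in M$ and put $r(x)=d(o,x)$. Given a non-increasing function $\rho:[0,\infty)\to(0,1]$, consider the bounds
$$\operatorname{Ric}_x\ge-\rho(r(x))^{-2},\qquad \operatorname{inj}(x)\ge\rho(r(x)),\qquad x\in M.\tag{1.2}$$

**Theorem 1.4.**

*(a) If $\int_0^\infty\rho=\infty$, every complete connected manifold satisfying (1.2) has a Brownian system, with finitely many noises, that generates a flow of diffeomorphisms.*

*(b) If $\int_0^\infty\rho<\infty$ and $n\ge2$, there is a complete metric on $\mathbb R^n$ satisfying (1.2), with non-explosion and the $C_0$ property, which has no Brownian family along some smooth arc.*

Part (a) needs no upper bound on curvature and no bound on its derivatives. Its integral is the one in Hsu's test for non-explosion and the $C_0$ property [H].

### III. Method and related work

Both proofs start from [L1]. There a curve is anchored at a point that does not explode, and the derivative flow bounds the growth of the curve from above. For Theorem 1.2 we anchor a curve in the same way and bound its growth from below. For Theorem 1.4(a) we apply the derivative flow method chart by chart, and add up crossing times as in the weak uniform covers of [L1, Chapter 4].

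The lower bound follows the leading point of the curve and switches to a nearby point that overtakes it. This device is due to Cranston, Scheutzow and Steinsaltz [CSS1, SS], who use non-degeneracy of the two-point motion of a given flow. The use of ever finer oscillations near infinity comes from [LS]. The new step is Lemma 3.1, which gives metrics forcing overtaking under *every* coupling. Its proof combines an exponential barrier with the correctors of homogenisation theory [BLP].

In Section 5, the use of Krylov's estimate to control the derivative flow follows Zhang [Z]. Upper bounds on the speed of Lipschitz flows go back to [CSS2].

## 2. Probabilistic set-up

Filtrations satisfy the usual conditions. We write $[x]_t$ for the matrix of quadratic covariations of $x_t$, and $|\cdot|$ for the operator norm of a matrix. In harmonic coordinates, Brownian motion is a local martingale with $d[x]_t=g^{-1}(x_t)\,dt$.

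We quote the following results.

**Partial flows** ([E2], [CE], [Ku], [L1, Chapter 5]). On a complete manifold, (1.1) has a maximal solution $F_t(x)$ with a lower semicontinuous lifetime $\xi(x)$. It is continuous on $\{t<\xi(x)\}$. For compact $K$ put $\xi^K=\inf_K\xi$. Almost surely on $\{\xi^K<\infty\}$,
$$\sup_{t<\xi^K}\ \sup_{x\in K}\ r(F_t(x))=\infty.\tag{2.1}$$
If $(X,A)$ and its adjoint $(X,-A)$ are both strongly complete, the flow consists of diffeomorphisms. A compactly supported system has a flow of diffeomorphisms $\varphi_{s,t}$, and the flow of its adjoint on $[0,T]$ has the law of $(\varphi_{T-t,T-s}^{-1})$.

**Krylov's estimate** ([Kr, Chapter 2]). Let $y_t$ be a continuous local martingale that stays in a ball of radius $R$ in $\mathbb R^n$, with $d[y]_t=c_t\,dt$. For $f\ge0$,
$$\mathbb E\int_0^\infty(\det c_t)^{1/n}f(y_t)\,dt\le C_nR\,\|f\|_{L^n}.\tag{2.2}$$

**Khasminskii's lemma.** For a Markov process and $f\ge0$, if $\sup_y\mathbb E_y\int_0^tf(y_s)\,ds\le\frac12$, then $\sup_y\mathbb E_y\exp\int_0^tf(y_s)\,ds\le2$.

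**Harmonic coordinates** ([AC]; see [HH] for the local form). There is $\epsilon_0(n)\in(0,\frac12)$ with the following property. Suppose $M$ is complete, and $\operatorname{Ric}\ge-4a^{-2}$ and $\operatorname{inj}\ge a/2$ on $B(x,a/2)$. Then $B(x,\epsilon_0a)$ has harmonic coordinates in which
$$\tfrac12I\le(g_{ij})\le2I,\qquad \|\partial g\|_{L^{4n}}\le(\epsilon_0a)^{-3/4}.\tag{2.3}$$

We shall also select members of a Brownian family at random. Let $\tau$ be a finite stopping time and $s$ an $\mathcal F_\tau$-measurable parameter. Then $t\mapsto F_{\tau+t}(s)$ is an $(\mathcal F_{\tau+t})$-Brownian motion. Indeed the martingale problem, with compactly supported test functions, holds when $s$ takes finitely many values. It passes to the limit by continuity in $s$ and bounded convergence.

## 3. Couplings in an oscillating metric

Throughout Sections 3 and 4, $n\ge2$.

### Metrics with harmonic coordinates

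For a positive definite matrix $T$ define
$$\begin{aligned}
G(T)&=T^{-1},&\Pi&=I&&(n=2),\\
G(T)&=(\det T)^{-1/(n-2)}\,T,&\Pi&=I-e_1\otimes e_1&&(n\ge3).
\end{aligned}$$
Let $T(x)$ be a smooth field of such matrices, scalar if $n=2$ and divergence free if $n\ge3$. Then the Euclidean coordinates are harmonic for the metric with $g^{-1}=G(T)$. For $n=2$ this is conformal invariance. For $n\ge3$ it holds because $\sqrt{\det g}\,g^{-1}=T$.

The derivative $DG(I)\Pi$ is $-I$ for $n=2$, and $-\frac1{n-2}I-e_1\otimes e_1$ for $n\ge3$. So we can fix $\delta_0(n)\in(0,\frac14)$ such that, whenever $|T-I|\le\delta_0$ and $0<\delta\le\delta_0$, the curve
$$G_T(v):=G(T+\delta v\Pi),\qquad -1\le v\le1,$$
lies between $\frac12I$ and $2I$ and has negative definite derivative.

### The pattern

For $x\in\mathbb R^n$ define the polynomial
$$P_x(c)=\frac c4+\frac1{20n^2}\sum_{j=1}^n\big(c^{2j-1}\cos x_j+c^{2j}\sin x_j\big).$$
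It is strictly increasing on $[-1,1]$, has no constant term, and determines $x$ modulo $2\pi\mathbb Z^n$. Put
$$p(x,z)=P_x(\cos z)-\frac1{2\pi}\int_0^{2\pi}P_x(\cos z')\,dz',\qquad u_N(x)=p(x,Nx_1).$$
Then $|u_N|\le1$. For large $N$, the distribution of the values of $u_N$ near a point identifies that point modulo periods. Two particles at unit distance therefore cannot keep their diffusion coefficients equal, however they are coupled.

**Lemma 3.1.** *For $0<\delta\le\delta_0$ there is $L=L(n,\delta)\ge2$ with the following property. Let $N\ge L$ be an integer, let $|T-I|\le\delta_0$, and let $e$ be a unit vector. Let $x_t,y_t$ be continuous local martingales in $\mathbb R^n$, for one filtration, with*
$$|y_0-x_0|=1,\qquad \langle y_0-x_0,e\rangle\le\tfrac12 .$$
*Suppose that, until one of them leaves the ball of radius $L$ about $x_0$, their brackets are absolutely continuous and*
$$\Big|\frac{d[x]_t}{dt}-G_T(u_N(x_t))\Big|\le\frac1L,\qquad \Big|\frac{d[y]_t}{dt}-G_T(u_N(y_t))\Big|\le\frac1L .$$
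*Then there is a stopping time $\sigma$, up to which both stay in that ball, such that*
$$\mathbb E\sigma\le L,\qquad \mathbb E\,\langle y_\sigma-x_\sigma,e\rangle^+\ge\frac1L .$$
*If $x_0,y_0,e,T$ are $\mathcal F_0$-measurable, the same holds conditionally on $\mathcal F_0$.*

**Proof.** Constants depend only on $n$ and $\delta$ unless a subscript indicates more. In particular they do not depend on $N$ or $L$. The proof is the same with conditional expectations.

*Step 1. Separating points.* Let $\mu_x$ be the law of $p(x,z)$ when $z\in[0,2\pi]$ has density proportional to $1/G_T(p(x,z))_{11}$.

Suppose $\mu_x=\mu_y$. The weight is a function of the value of $p$, so it can be removed. Hence $p(x,\cdot)$ and $p(y,\cdot)$ have the same law under the uniform measure. Both are continuous strictly increasing functions of $\cos z$, so they coincide. Then $P_x-P_y$ is constant, hence zero, and $x-y\in2\pi\mathbb Z^n$.

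By periodicity and compactness, finitely many moments, say the first $J$, separate $\mu_x$ from $\mu_y$ uniformly over $\frac12\le|x-y|\le\frac32$ and $|T-I|\le\delta_0$. Since $G_T'$ is definite, we can choose a positive multiple $q(v)$ of $(v,v^2,\dots,v^J)$ with
$$|q(v)-q(v')|\le\Big|\sqrt{\langle G_T(v)\nu,\nu\rangle}-\sqrt{\langle G_T(v')\nu,\nu\rangle}\Big|\tag{3.1}$$
for all unit vectors $\nu$ and $v,v'\in[-1,1]$. Put $Q(x)=\int q\,d\mu_x$. For some $c_1>0$,
$$|Q(y)-Q(x)|^2\ge c_1\qquad\text{when }\tfrac12\le|x-y|\le\tfrac32 .\tag{3.2}$$

*Step 2. A corrector.* By the definition of $Q$, the right side of
$$\partial_z^2K(x,z)=\frac{2\,\big(q(p(x,z))-Q(x)\big)}{G_T(p(x,z))_{11}}$$
has mean zero in $z$. Let $K$ be the periodic solution of mean zero, and put $\chi(x)=N^{-2}K(x,Nx_1)$. Then
$$|\chi|+|\nabla\chi|\le C/N,\qquad \nabla^2\chi=(\partial_z^2K)\,e_1\otimes e_1+O(1/N).$$
Write $E(x)=q(u_N(x))-Q(x)$. By Itô's formula the drift of $\chi(x_t)$ is $E(x_t)+O(1/L)$, and similarly for $y_t$.

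*Step 3. A barrier.* Put $D_t=y_t-x_t$. Choose a unit vector $e'\perp e$ such that $D_0=e\cos\theta_0+e'\sin\theta_0$ with $\theta_0\in[\pi/3,\pi]$. Use cylindrical coordinates
$$D=R(e\cos\theta+e'\sin\theta)+w,\qquad w\perp e,e',\quad R>0,\quad 0<\theta<2\pi,$$
and define
$$\psi=\tfrac{3\pi}2-\theta-20\big((R-1)^2+|w|^2\big),\qquad \mathcal O=\{\theta>\pi/4,\ \psi>0\}.$$
Then $D_0\in\mathcal O$ and $\psi(D_0)\ge\pi/2$. On $\overline{\mathcal O}$ we have $(R-1)^2+|w|^2<\frac15$. So $\frac12\le|D|\le\frac32$ and $|\nabla\psi|\ge1/R\ge\frac23$ there. At a boundary point either $\psi=0$, or $\theta=\pi/4$ and $\langle D,e\rangle\ge\frac13$.

Put $\phi=e^{\lambda\psi}$, $\Lambda=\frac12\lambda^2\phi|\nabla\psi|^2$ and $\Gamma_t=Q(y_t)-Q(x_t)$. For every unit vector $\nu$, the Kunita–Watanabe inequality and (3.1) give
$$\begin{aligned}
\Big\langle\frac{d[D]_t}{dt}\nu,\nu\Big\rangle&\ge|q(u_N(y_t))-q(u_N(x_t))|^2-\frac CL\\
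&\ge|\Gamma_t|^2+2\langle\Gamma_t,E(y_t)-E(x_t)\rangle-\frac CL .
\end{aligned}$$
Take $\nu=\nabla\psi/|\nabla\psi|$. Since $d[D]_t/dt$ is bounded, the drift of $\phi(D_t)$ while $D_t\in\mathcal O$ is at least
$$\Lambda(D_t)\Big(c_1+2\langle\Gamma_t,E(y_t)-E(x_t)\rangle-\frac CL-\frac C\lambda\Big).$$

The corrector removes the oscillating term. Define
$$\Psi_t=\phi(D_t)-2\Lambda(D_t)\,\langle\Gamma_t,\chi(y_t)-\chi(x_t)\rangle .$$
In Itô's formula for the second summand, every term in which fewer than two derivatives fall on $\chi$ is bounded by $C_\lambda/N$. By Step 2, the drift of $\Psi_t$ is therefore at least
$$\Lambda(D_t)\,(c_1-C/\lambda)-C_\lambda/L .$$
On $\overline{\mathcal O}$ we have $\Lambda\ge\frac29\lambda^2$. Fix $\lambda$ so that the first term is at least $2$ and $e^{\lambda\pi/2}\ge3$. For all large $L$, the drift of $\Psi_t$ is then at least $1$, and $|\Psi_t-\phi(D_t)|\le\frac14$.

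*Step 4. Stopping.* Let $\Phi=\max_{\overline{\mathcal O}}\phi$ and $R_0=\sqrt{6n}\,\Phi$, and require $L\ge R_0+2$. Let $\sigma$ be the first time that $D_t\notin\mathcal O$ or $|x_t-x_0|=R_0$. Optional stopping for $\Psi$ gives
$$\mathbb E\sigma\le\Phi,\qquad \mathbb E\phi(D_\sigma)\ge\phi(D_0)-\tfrac12\ge\tfrac52 .$$
Also $\mathbb E|x_\sigma-x_0|^2\le3n\Phi$, so $\mathbb P(|x_\sigma-x_0|=R_0)\le1/(2\Phi)$. Outside this event, $\phi(D_\sigma)=1$ unless $\theta(D_\sigma)=\pi/4$. Thus
$$\tfrac52\le1+\tfrac12+\Phi\,\mathbb P\big(\theta(D_\sigma)=\pi/4\big).$$
It follows that $\mathbb E\langle D_\sigma,e\rangle^+\ge1/(3\Phi)\ge1/L$. ∎

## 4. Non-existence of flows

Let $O\subset M$ be the domain of a harmonic coordinate chart. In this section, balls and gradients in $O$ are Euclidean.

We shall drive a curve to infinity in stages. Stage $k$ is steered by a continuous function $V_k:M\to\mathbb R$. We assume the following for all large $k$.

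**(H1)** The set $\{V_k\ge4\}$ is non-empty and contained in $\{V_{k+1}\ge2\}$. Each compact set meets only finitely many of the sets $\{V_k\ge\frac12\}$.

**(H2)** There are $\delta_k\le\delta_0$, an integer $N_k\ge L_k:=L(n,\delta_k)$, and positive numbers $\varepsilon_k,\gamma_k,l_k,h_k$ with the following property. Whenever $1\le V_k(x)\le4$, the closed ball of radius $L_k\varepsilon_k$ about $x$ lies in $O$, the function $V_k$ is smooth near $x$, and
$$l_k\le\varepsilon_k|\nabla V_k(x)|\le h_k .$$
Moreover, for $y$ in this ball,
$$|V_k(y)-V_k(x)-\langle\nabla V_k(x),y-x\rangle|\le\frac{\varepsilon_k|\nabla V_k(x)|}{2L_k},\tag{4.1}$$
$$\big|\gamma(x)\,g^{-1}(y)-G\big(T(x)+\delta_ku_{N_k}(y/\varepsilon_k)\Pi\big)\big|\le\frac1{L_k}.\tag{4.2}$$
Here $\gamma(x)\in(0,\gamma_k]$ and $T(x)$, with $|T(x)-I|\le\delta_0$, may depend on $k$ and are continuous in $x$.

**(H3)** $\displaystyle\sum_kL_k^3\,\frac{h_k^2+\gamma_k\varepsilon_k^2}{l_k}<\infty .$

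**Proposition 4.1.** *Under (H1)–(H3) there is a smooth arc along which $M$ has no Brownian family.*

**Proof.** Fix a point $o$. We may assume that Brownian motion from $o$ does not explode, since otherwise any arc from $o$ will do.

As $h_k\ge l_k$, (H3) implies $L_kh_k\to0$. Choose $k_0$ so large that:

- $L_kh_k<\frac14$ for $k\ge k_0$;
- the tail of the series (H3) from $k_0$ is less than $\frac1{100}$;
- Brownian motion from $o$ meets $\bigcup_{k\ge k_0}\{V_k\ge\frac12\}$ during $[0,1]$ with probability at most $\frac14$.

Take a smooth arc $c$ from $c(0)=o$ to a point of $\{V_{k_0}\ge2\}$. Suppose $F$ is a Brownian family along $c$.

*One step.* Fix $k\ge k_0$, drop it from the notation, and put $S_t=\max_sV(F_t(s))$. Let $\tau$ be a finite stopping time, and work on the event that
$$1\le S_\tau<4,\qquad V(F_\tau(0))<\tfrac12 .\tag{4.3}$$
Let $x$ be the point of the curve $F_\tau$ at which $V$ is largest. By (4.1), $V\ge1-2h>\frac12$ on the closed ball of radius $\varepsilon$ about $x$. So $F_\tau(0)$ is outside this ball, and the curve contains a point $y$ with $|y-x|=\varepsilon$. In both cases we take the smallest possible parameter, which is $\mathcal F_\tau$-measurable.

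Let $x_t,y_t$ be the subsequent motions of these two members of the family. They are Brownian motions, by Section 2. Put $\ell=\nabla V(x)$ and $e=\ell/|\ell|$. Since $V(y)\le V(x)$, (4.1) gives $\langle y-x,e\rangle\le\varepsilon/2$.

Measure space in units of $\varepsilon$ and time in units of $\gamma(x)\varepsilon^2$. By (4.2), Lemma 3.1 applies. Let $\sigma$ be its stopping time, in the original units, and put
$$\zeta=\langle\ell,x_\sigma-x\rangle+\langle\ell,y_\sigma-x_\sigma\rangle^+-\frac{\varepsilon|\ell|}{2L}.$$
The first term has conditional mean zero. The first two together equal $\max(\langle\ell,x_\sigma-x\rangle,\langle\ell,y_\sigma-x\rangle)$. Hence
$$\begin{gathered}
S_{\tau+\sigma}\ge S_\tau+\zeta,\qquad |\zeta|\le2Lh,\\
\mathbb E(\zeta\mid\mathcal F_\tau)\ge\frac l{2L},\qquad \mathbb E(\sigma\mid\mathcal F_\tau)\le L\gamma_k\varepsilon^2 .
\end{gathered}\tag{4.4}$$

*One stage.* Begin at a finite stopping time at which $S\ge2$, and repeat the step as long as (4.3) holds. Let $J$ be the number of steps and $Z_i$ the sum of the first $i$ increments $\zeta$.

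For $i<J$ we have $Z_i<2$, so $Z_i\le3$ for $i\le J$. By (4.4) and optional stopping, $\mathbb EJ\le6L/l$. The expected duration of the stage is therefore at most $6L^2\gamma_k\varepsilon^2/l$.

If the stage ends with $S<1$, then $Z_J<-1$, and so the martingale part of $Z_J$ is less than $-1$. By Chebyshev's inequality this has probability at most
$$(2Lh)^2\,\mathbb EJ\le24L^3h^2/l .$$

*All stages.* Start stage $k_0$ at time zero. If stage $k$ ends with $S\ge4$, start stage $k+1$ at once, as (H1) allows. Otherwise stop.

By the choice of $k_0$, each of the following events has probability at most $\frac14$:

- some stage ends with $S<1$;
- the total duration exceeds $1$;
- $F_\cdot(0)$ meets $\bigcup_{k\ge k_0}\{V_k\ge\frac12\}$ during $[0,1]$.

Outside these events every stage ends with $S\ge4$, by time $1$. Then the compact set $F([0,1]\times[0,1])$ meets $\{V_k\ge4\}$ for all $k\ge k_0$. This contradicts (H1). ∎

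**Proof of Theorem 1.2.** Take a minimising geodesic ray of $g_0$, with Fermi coordinates $x=(x_1,x')$ along it. On the ray, $g_0$ is Euclidean. So on a sufficiently thin tube $\{x_1>0,\ |x'|<b(x_1)\}$, with $b$ smooth and $0<b\le1$, these coordinates form a chart in which the Euclidean metric lies between $(1\pm\vartheta/3)g_0$.

Interpolating by a cut-off function, we get a smooth metric $g_1$ between $(1\pm\vartheta/3)g_0$ that is exactly Euclidean on
$$O=\{x_1>1,\ |x'|<b(x_1)/2\}.$$
For $k\ge6$ define
$$V_k=5\Big(1-\frac{(x_1-k)^2}{16}-\frac{16|x'|^2}{b(x_1)^2}\Big)^+$$
on $O$, and $V_k=0$ elsewhere. Its support is compact in $O$, and it has no critical point in $\{1\le V_k\le4\}$. The supports leave every compact set, and $(5^{-1/2}+\frac14)^2<\frac35$. So (H1) holds. Choose smooth functions $0\le\eta_k\le1$, equal to $1$ on the support of $V_k$, whose supports are compact in $O$ and locally finite in $M$.

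On $O$ we define $g$ by
$$g^{-1}=G\Big(I+\sum_kT_k\Big),$$
and elsewhere we keep $g=g_1$. For $n=2$ take $T_k=\delta_k\eta_k\,u_{N_k}(x/\varepsilon_k)\,I$. For $n\ge3$, let $H(x,z)$ be smooth and periodic with $\partial_z^2H=p$, and take
$$T_k=(\Delta f_k)I-\nabla^2f_k,\qquad f_k(x)=\frac{\delta_k\varepsilon_k^2}{N_k^2}\,\eta_k(x)\,H\Big(\frac x{\varepsilon_k},\frac{N_kx_1}{\varepsilon_k}\Big),$$
with Euclidean derivatives. This field is divergence free. So in both cases $g$ is smooth and the coordinates on $O$ are harmonic. Provided $\varepsilon_k|\nabla\eta_k|+\varepsilon_k^2|\nabla^2\eta_k|\le1$, we have
$$|T_k-\delta_k\eta_ku_{N_k}(x/\varepsilon_k)\Pi|\le C_n\delta_k/N_k .\tag{4.5}$$

Let $C_G\ge1$ be a Lipschitz constant for $G$ on $\{|T-I|\le2\delta_0\}$. Choose the parameters inductively, in the following order.

1. Choose $\delta_k\le2^{-k}\delta_0$ with $2C_G\delta_k\le2^{j-k}/(3L_j)$ for all $j<k$. Also require $\delta_k\le c_n2^{-k}\min_{\operatorname{supp}\eta_k}\vartheta$, with $c_n$ small enough to ensure the bound on $g$ in the theorem. This fixes $L_k$.

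2. Choose $N_k\ge L_k$ so that the right side of (4.5) is at most $\min\big(\delta_k,1/(3C_GL_k)\big)$. Then $|T_k|\le2\delta_k$.

3. Put $T=I+\sum_{j<k}T_j$. Choose $\varepsilon_k$ so small that (4.5) applies and the following hold for $1\le V_k(x)\le4$. The ball of radius $L_k\varepsilon_k$ about $x$ lies in $\{V_k>0\}$, and on it we have (4.1) and $|T(y)-T(x)|\le1/(3C_GL_k)$. Take $\gamma=\gamma_k=1$, and let $l_k,h_k$ be the extreme values of $\varepsilon_k|\nabla V_k|$ on $\{1\le V_k\le4\}$. The $k$th term of (H3) is then a constant times $\varepsilon_k$. Make it less than $2^{-k}$.

The earlier terms $T_j$, the error in (4.5), and the later terms $T_j$ each contribute at most $1/(3L_k)$ to the left side of (4.2). So (H2) and (H3) hold, and Proposition 4.1 applies. ∎

**Proof of Corollary 1.3.** By [G], the manifold has a complete metric $g_0$ with bounded curvature and positive injectivity radius. Apply Theorem 1.2 with $\vartheta=\frac12$. Balls of $g$ have at most exponential volume growth, so there is no explosion [Gr]. Since $g$ is bi-Lipschitz to $g_0$, its heat kernel is at most $Ct^{-n/2}e^{-d(x,y)^2/Ct}$ for $t\le1$ [SC]. This gives the $C_0$ property. ∎

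**Remark.** The restriction $n\ge2$ is necessary. On the line, solutions keep their order, so non-explosion implies strong completeness.

## 5. Existence of flows

We prove Theorem 1.4(a). Constants in this section depend only on $n$.

Replace $\rho(r)$ by $\inf_{h\ge0}(\rho(r+h)+h)$, which lies between $\rho(r+1)$ and $\rho(r)$. Thus we may assume that $\rho$ is also 1-Lipschitz.

### Construction of the system

Put $a(x)=\epsilon_0\rho(r(x))/100$. This function is $\frac1{100}$-Lipschitz, and $B(x,100a(x))$ has harmonic coordinates satisfying (2.3).

Choose a maximal set of points $x_\alpha$ with $d(x_\alpha,x_\beta)\ge\min(a_\alpha,a_\beta)$ for $\alpha\ne\beta$, where $a_\alpha=a(x_\alpha)$. The balls $U_\alpha=B(x_\alpha,a_\alpha)$ cover $M$. Write $tU_\alpha=B(x_\alpha,ta_\alpha)$.

Call $\alpha$ and $\beta$ *neighbours* if $10U_\alpha$ meets $10U_\beta$. Then $\frac9{11}\le a_\beta/a_\alpha\le\frac{11}9$ and $d(x_\alpha,x_\beta)\le23a_\alpha$. Comparing volumes in the chart at $x_\alpha$ shows that each index has at most $\nu=\nu(n)$ neighbours.

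Choose smooth functions $\chi_\alpha$ supported in $2U_\alpha$, with $\sum\chi_\alpha^2=1$ and $|\nabla\chi_\alpha|\le C/a_\alpha$. Let $e_{\alpha,1},\dots,e_{\alpha,n}$ be the orthonormal frame obtained from the chart at $x_\alpha$ by the Gram–Schmidt process. Colour the indices with finitely many colours so that distinct neighbours get different colours.

For each colour and each $i$, add up the fields $\chi_\alpha e_{\alpha,i}$ of that colour. This gives finitely many smooth fields $X_j$ with $\sum X_j\otimes X_j=g^{-1}$. With $A=-\frac12\sum\nabla_{X_j}X_j$, equation (1.1) is a Brownian system.

In the chart at $x_\alpha$ its Itô form is $dy=\sigma(y)\,dB$, with no drift. By (2.3), applied to $\alpha$ and its neighbours,
$$\tfrac12I\le\sigma\sigma^*\le2I,\qquad \|D\sigma\|_{L^{4n}(10U_\alpha)}\le Ca_\alpha^{-3/4}.\tag{5.1}$$
Choose a smooth $0\le\eta\le1$ supported in $10U_\alpha$, equal to $1$ on $4U_\alpha$, with $|D\eta|\le C/a_\alpha$. Let $\varphi^\alpha_{s,t}$ be the flow on $\mathbb R^n$ of $dy=(\eta\sigma)(y)\,dB$, and put
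$$\mathcal D_\alpha(s,t)=\sup_{s\le s'\le t'\le t}\ \sup_y|\varphi^\alpha_{s',t'}(y)-y| .$$

### The derivative flow in one chart

**Lemma 5.1.** *For $0<\theta\le1$,*
$$\mathbb P\big(\mathcal D_\alpha(0,\theta a_\alpha^2)\ge a_\alpha\big)\le C\theta^{n/2}.$$

**Proof.** Rescale so that $a_\alpha=1$. Put $f=|D(\eta\sigma)|^2$, in the Hilbert–Schmidt norm. Then $f\le C+C\eta^2|D\sigma|^2$.

Split $|D\sigma|^2$ at a level $R$. By (5.1), the part above $R$ has $L^n$ norm at most $C/R$ on the support of $\eta$. Since $\det(\eta^2\sigma\sigma^*)^{1/n}\ge\eta^2/2$, estimate (2.2) gives
$$\sup_y\mathbb E_y\int_0^tf(y_s)\,ds\le C(1+R)t+C/R .$$
This is as small as we wish if $R$ is large and then $t$ is small. Khasminskii's lemma and the Markov property now give, for every $\kappa$,
$$\sup_y\mathbb E_y\exp\Big(\kappa\int_0^1f(y_s)\,ds\Big)\le C_\kappa .$$

The derivative flow $v_t=D\varphi^\alpha_{0,t}(y)v_0$, with $|v_0|=1$, solves $dv=D(\eta\sigma)(y_t)v\,dB$. By Itô's formula,
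$$\log|v_t|\le m_t+\int_0^tf(y_s)\,ds,$$
where $m$ is a local martingale with $d[m]_t\le f(y_t)\,dt$. Put $q=2n$ and $\mathcal E_t=\exp(4qm_t-8q^2[m]_t)$. Then
$$|v_t|^q\le\mathcal E_t^{1/4}\exp\Big(C\int_0^tf(y_s)\,ds\Big).$$
The maximal inequality gives $\mathbb E\sup_t\mathcal E_t^{1/2}\le2$. So by the Cauchy–Schwarz inequality, $\mathbb E\sup_{t\le1}|v_t|^q\le C$.

The map $W_t=\varphi^\alpha_{0,t}-\mathrm{id}$ is supported in a ball of bounded radius. By the last estimate and Burkholder's inequality,
$$\mathbb E\sup_{t\le\theta}\|DW_t\|_{L^q}^q\le C,\qquad \mathbb E\sup_{t\le\theta}\|W_t\|_{L^q}^q\le C\theta^n .$$
The Gagliardo–Nirenberg inequality $\|W\|_\infty^2\le C\|W\|_{L^q}\|DW\|_{L^q}$ gives
$$\mathbb E\sup_{t\le\theta}\|W_t\|_\infty^q\le C\theta^{n/2}.$$
Finally $\mathcal D_\alpha(0,\theta)\le2\sup_{t\le\theta}\|W_t\|_\infty$, because each $\varphi^\alpha_{0,s}$ is onto. ∎

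### Adding up crossing times

**Proof of Theorem 1.4(a).** Fix $\theta$ so that the probability in Lemma 5.1 is at most $(4\nu)^{-2}$. Let $K$ be compact. A *chain* is a sequence $\alpha_0,\alpha_1,\dots$ of successive neighbours such that $U_{\alpha_0}$ meets $K$. For each chain define stopping times by $\tau_0=0$ and
$$\tau_{j+1}=(\tau_j+\theta a_{\alpha_j}^2)\wedge\inf\{t\ge\tau_j:\mathcal D_{\alpha_j}(\tau_j,t)\ge a_{\alpha_j}\}.$$
Call step $j$ *slow* if $\tau_{j+1}-\tau_j=\theta a_{\alpha_j}^2$.

By the strong Markov property of $B$, each step fails to be slow with conditional probability at most $(4\nu)^{-2}$. So the probability that at least half of the first $m$ steps fail is at most $2^m(4\nu)^{-m}$. The number of chains of length $m$ is at most a constant, depending on $K$, times $\nu^m$. By the Borel–Cantelli lemma there is almost surely an $m_0$ such that, for all $m\ge m_0$, every chain has at least $m/2$ slow steps among its first $m$.

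Let $R_0$ bound $r(x_{\alpha_0})$ for all chains, and put $R_{j+1}=R_j+\rho(R_j)$. Since $s+\rho(s)$ is non-decreasing, $r(x_{\alpha_j})\le R_j$ along every chain. Hence $a_{\alpha_j}\ge c\rho(R_j)$. Moreover $R_j\to\infty$ and
$$\sum_j\rho(R_j)^2=\sum_j\rho(R_j)(R_{j+1}-R_j)\ge\int_{R_0}^\infty\rho=\infty .$$
The $i$th slow step has index at most $2i+m_0$, and $\rho(R_j)$ is non-increasing. So for $m\ge m_0$ and every chain,
$$\tau_m\ge c\,\theta\sum_{1\le i\le m/2}\rho(R_{2i+m_0})^2,\tag{5.2}$$
and the right side tends to infinity with $m$.

Almost surely, every trajectory of the partial flow follows $\varphi^\alpha$ while it is in $4U_\alpha$. For rational times and a countable dense set of initial points this is local uniqueness. It extends to all times and points by continuity.

Take $x\in K$. Choose $\alpha_0$ with $x\in U_{\alpha_0}$ and put $t_0=0$. Let $t_{j+1}$ be the first time after $t_j$ at which $F_t(x)$ leaves $3U_{\alpha_j}$, and choose $U_{\alpha_{j+1}}$ containing the exit point. This produces a chain. By (2.3), the exit point is at coordinate distance at least $a_{\alpha_j}$ from $F_{t_j}(x)$. So $\mathcal D_{\alpha_j}(t_j,t_{j+1})\ge a_{\alpha_j}$, and by induction $t_j\ge\tau_j$.

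Given $T$, choose $m$ for which (5.2) exceeds $T$. Then $r(F_t(x))\le R_m+1$ for all $x\in K$ and $t<T\wedge\xi^K$. By (2.1), $\xi^K=\infty$. Thus the system is strongly complete.

A diffeomorphism of $\mathbb R^n$ and its inverse have the same maximal displacement. So, by the time reversal quoted in Section 2, Lemma 5.1 holds for the adjoints of the cut-off systems. On $4U_\alpha$ these agree with $(X,-A)$. The same argument shows that $(X,-A)$ is strongly complete, and so the flow consists of diffeomorphisms. ∎

## 6. Sharpness and examples

In this section $u_N$ is the pattern for $n=2$, with $\delta\le\delta_0$ and $N\ge L(2,\delta)$ fixed. A Brownian family on a Riemannian product projects to a Brownian family on each factor. So planar examples give examples on $\mathbb R^n$, by taking the product with $\mathbb R^{n-2}$.

**Proof of Theorem 1.4(b).** Extend $\rho$ by $\rho(0)$ to the negative axis, and let $\lambda$ be its convolution with $e^{-\sqrt{1+s^2}}$. Then $\lambda$ is smooth, bounded and non-increasing, and
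$$\lambda\ge c\rho,\qquad |\lambda'|\le\lambda,\qquad |\lambda''|\le2\lambda,\qquad \int_0^\infty\lambda<\infty .$$
Put $x_1=\int_0^s ds'/\lambda(s')$, and define metrics on $\mathbb R^2$ by
$$g_0=ds^2+\lambda(s)^2dx_2^2=\lambda^2|dx|^2,\qquad g=(1+\delta u_N(x))\,g_0 .$$

The metric $g_0$ is complete and has bounded curvature $-\lambda''/\lambda$. So its Brownian motion does not explode and has the $C_0$ property [Y]. The Brownian motion of $g$ is a time change of it, at a rate between $\frac12$ and $2$. Such a time change preserves non-explosion. It also preserves the $C_0$ property, which says that the probability of hitting a given compact set by a given time tends to zero as the starting point tends to infinity [Az].

We apply Proposition 4.1 with
$$V_k=2^{-k}x_1,\qquad \varepsilon_k=1,\qquad l_k=h_k=2^{-k},\qquad T=I,\qquad \gamma(x)=\lambda^2 .$$
Since $\partial_{x_1}\log\lambda=\lambda'(s)\to0$ as $x_1\to\infty$, (4.2) holds for large $k$. Let $\gamma_k$ be the value of $\lambda^2$ at $x_1=2^k$. We have
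$$\int_0^\infty\lambda^2\,dx_1=\int_0^\infty\lambda\,ds<\infty,$$
so $\sum2^k\gamma_k<\infty$, which gives (H3). Hence there is no Brownian family along some smooth arc.

It remains to check (1.2). The first two $x$-derivatives of $\log\big(\lambda^2(1+\delta u_N)\big)$ are bounded. So the curvature of $g$ is at most $C\lambda^{-2}$ in absolute value, and balls of radius $c\lambda$ have area at least $c'\lambda^2$. By the local injectivity radius estimate of [CGT], $\operatorname{inj}\ge c''\lambda$.

At a point at distance $r$ from the origin we have $s\le2r$, and so $\lambda\ge c\rho(2r)$. Multiplying $g$ by a large constant therefore gives (1.2). This scaling preserves the other conclusions, and the product with $\mathbb R^{n-2}$ preserves all of them. ∎

**Example 1 (a real analytic metric).** On $\mathbb C$ take
$$g=(1+\delta u_N(z^3))\,|dz|^2 .$$
It lies between $1-\delta$ and $1+\delta$ times the Euclidean metric. On the sector $|\arg z|<\pi/6$ use the coordinate $x=z^3$, in which
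$$g=\frac{1+\delta u_N(x)}{9|x|^{4/3}}\,|dx|^2 .$$
Take $V_k=2^{-k}x_1$ on the sector and $V_k=0$ elsewhere. Conditions (H1)–(H3) hold as in the last proof, with $\gamma(x)=|x|^{-4/3}/9$ and $\gamma_k=2^{-4k/3}$. So $g$ has no strongly 1-complete Brownian system.

**Example 2 (a continuous metric on the torus).** In the proof of Theorem 1.2 take $O=\mathbb R^2$, $\eta_k\equiv1$, $V_k=2^{-k}x_1$, and $1/\varepsilon_k$ an integer. The required bounds are uniform by periodicity. We obtain a continuous periodic metric
$$g=\Big(1+\sum_k\delta_ku_{N_k}(x/\varepsilon_k)\Big)|dx|^2 .$$
Its Brownian motion is time-changed planar Brownian motion. It is a local martingale with $d[x]_t=g^{-1}dt$, and the proof of Proposition 4.1 uses no more regularity than this and the continuity of $g$.

A Brownian family on $\mathbb R^2/2\pi\mathbb Z^2$ would lift to one on the plane. So this uniformly elliptic diffusion with continuous coefficients on the torus is not the one-point motion of any continuous flow with independent increments.

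**Remark.** We have not decided whether a lower bound on the Ricci curvature alone, with no bound on the injectivity radius, guarantees a strongly complete Brownian system. Our obstruction cannot occur there, because the horizontal diffusions of [ACT] give a Brownian family along each smooth arc.
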